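\documentclass{amsart}
\usepackage{amsthm,amssymb}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}

\newcommand\RR{\mathbb R}
\newcommand\QQ{\mathbb Q}
\newcommand\ZZ{\mathbb Z}
\newcommand\PP{\mathbb P}
\newcommand\EE{\mathbb E}
\newcommand\e{\varepsilon}
\newcommand\dist{\operatorname{dist}}
\newcommand\wt{\widetilde}

\begin{document}

\title{Tropical curves in sandpiles on arbitrary planar domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In the sandpile model on the square lattice, a site holding four or more grains passes one grain to each neighbor. N.~Kalinin and M.~Shkolnikov proved that if the maximal stable state on a large convex domain receives single grains at suitably chosen roundings of finitely many points, then the set of depleted sites converges to a tropical curve.

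We remove the three restrictions in this theorem. The domain may be any bounded open set, or any unbounded one satisfying a necessary condition. Each point may receive any number of grains. The roundings are arbitrary: they fall into finitely many explicit types, and along each type there is a tropical limit. For generic points there is only one type, and the limit is the least non-negative locally tropical function whose Newton polygons at the points have sufficient capacity.

On convex domains we prove the optimal rate of convergence, which is linear in the mesh $h$. We also give a non-convex domain on which the error is exactly of order $\sqrt h$.
\end{abstract}
\maketitle

\section{Introduction}

{\bf History.} Put three grains at every site of a large piece of the square lattice, add a few more, and let the sandpile \cite{BTW,Dhar} relax. Almost every site returns to three grains, and the others form a thin graph with straight edges. This was found experimentally by S.~Caracciolo, G.~Paoletti and A.~Sportiello \cite{CPS}. N.~Kalinin and M.~Shkolnikov \cite[Theorem~1]{KS} proved that the graph has a scaling limit. It is the corner locus of the least tropical series that vanishes on the boundary and is not smooth at the perturbation points. Their proof follows the relaxation wave by wave, using their theories of solitons \cite{KSsol} and tropical series \cite{KSser}. Their construction is also the sandpile input to the recent Monge--Amp\`ere limit for many perturbation points \cite{KLSS}.

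The theorem of \cite{KS} has three hypotheses: the domain is convex, each point receives one grain, and the points are rounded to the lattice in a special (``proper'') way. Non-convex domains and multiple grains are listed in \cite[\S3.2]{KS} as lying outside the reach of the method. Concerning the third hypothesis, it is pointed out there that any rounding will do for generic points, while for special points different roundings can produce different pictures. No rate of convergence is given. In a related problem without sources, A.~Petrosyan \cite{Pet} has shown that least integer-valued supersolutions of the Dirichlet problem converge to concave envelopes with integer slopes, again on convex planar domains.

{\bf Results.} We prove the scaling limit theorem without any of the three hypotheses (Theorem~\ref{th_main}). Each removal changes the description of the limit. Without convexity, the limit is only locally concave and need not vanish on the boundary. With several grains at a point, non-smoothness is replaced by a lower bound on a \emph{capacity} of the Newton polygon at that point. With arbitrary roundings, the limit depends on the amounts by which the rounded points violate the integer linear relations among the original points, and on no other feature of the rounding.

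On convex domains we show that the error is $O(h)$, for all numbers of grains and all roundings (Theorem~\ref{th_rate}). Thus, on compact subsets, the depleted sites stay within a bounded number of lattice steps of the tropical curve. Convexity cannot be omitted from this estimate.

We use neither waves nor the soliton theory, but several ideas are borrowed. Obtaining upper bounds from the least action principle, and the descent argument of Lemma~\ref{lem_descent}, come from \cite{KS}. The fact that integer superharmonic functions of linear size look concave with integer slopes underlies \cite{Pet}, where boundary layers of width $\sqrt h$ also appear. Our version of it, Lemma~\ref{lem_env}, applies the standard quadratic inf-convolution together with a touching argument in the tradition of \cite{PS}; the step of rounding the slope is as in \cite{Kal}. Least locally concave functions on non-convex domains are familiar from Bellman function theory \cite{SZ}. The tree structure of generic configurations appears in \cite{KP,KLSS}. Comparing a minimizer with its own translates, as in Lemma~\ref{lem_strip}, is an idea from Aubry--Mather theory \cite{Ban}.

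\section{Main result}

This section contains the definitions and the two theorems. Examples are given in the next section.

\subsection{Graphs in open sets}
Fix an open set $\Omega\subset\RR^2$, a set $P=\{p_1,\dots,p_n\}$ of distinct points of $\Omega$, and positive integers $k=(k_1,\dots,k_n)$. Instead of refining the lattice we dilate the picture. Given a mesh $h>0$, write
$$\wt X=h^{-1}X,\qquad \wt g(x)=h^{-1}g(hx)$$
for a set or point $X$ and a function $g$. Points of $\ZZ^2$ are called \emph{sites}. The letters $C,c$ denote positive constants that may depend on the fixed data but not on $h$.

Let $\Omega_h$ be the set of sites $x$ such that the convex hull of the four neighbors of $x$ lies in $\wt\Omega$. All other sites are \emph{sinks}. For convex $\Omega$, the sites of $\Omega_h$ are exactly those allowed to topple in \cite{KS}. Every point outside $\wt\Omega$ has a sink within distance $1$.

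\begin{definition}
A \emph{rounding} of $P$ is a tuple of sites $q=(q_1,\dots,q_n)$, depending on $h$, such that $|q_i-\wt p_i|$ stays bounded as $h\to0$. The \emph{lattice of relations} of $P$ is
$$\Lambda=\Big\{\xi\in(\ZZ^2)^n:\ \sum\xi_i=0,\ \sum \xi_i\cdot p_i=0\Big\}.$$
The \emph{type} of a tuple $q$ is the homomorphism $\chi\colon\Lambda\to\ZZ$, $\chi(\xi)=\sum\xi_i\cdot q_i$. We call $P$ \emph{generic} if $\Lambda=0$, that is, if the $2n-2$ coordinates of $p_2-p_1,\dots,p_n-p_1$ are linearly independent over $\QQ$.
\end{definition}

Since $\chi(\xi)=\sum\xi_i\cdot(q_i-\wt p_i)$, a rounding takes only finitely many types as $h\to0$. Roundings of type $0$ always exist, because $(\wt p_1,\dots,\wt p_n)$ lies in the rational subspace $\Lambda^\perp$.

\subsection{Sandpiles}
Put $\Delta u(x)=\sum_{y\sim x}(u(y)-u(x))$, and call $u$ \emph{superharmonic} where $\Delta u\le0$. We study the state
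$$\phi_h=3+\sigma,\qquad \sigma=\sum k_i\delta_{q_i}.$$
A site of $\Omega_h$ with at least four grains topples, sending one grain to each neighbor. Let $H_h$ be the \emph{toppling function}, which counts the topplings during a relaxation and vanishes on the sinks. The relaxed state is $\phi_h+\Delta H_h$, and its \emph{deviation locus} is
$$D_h=\{x\in\Omega_h:\ \phi_h(x)+\Delta H_h(x)\ne3\}.$$

A \emph{supersolution} is a non-negative integer function $U$ on the sites of $\wt\Omega$ with $\Delta U\le-\sigma$ on $\Omega_h$. We use the dynamics only through the least action principle: \emph{if a supersolution exists, then $\phi_h$ relaxes with finitely many topplings at each site, and $H_h$ is the least supersolution}. See \cite{FLP}, and \cite[Appendix~A]{KSsol} for infinite graphs. If there is no supersolution, put $H_h=\infty$.

\subsection{Tropical functions}
A \emph{monomial} is a function $m\cdot z+a$ with $m\in\ZZ^2$ and $a\in\RR$.

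\begin{definition}
A function $g$ on an open set is \emph{tropical} if it is locally the minimum of finitely many monomials. Its \emph{tropical curve} $C(g)$ is the set where it is not smooth. Its \emph{Newton polygon} $N_g(z)$ at $z$ is the convex hull of the gradients of the monomials that attain the minimum at $z$.
\end{definition}

Points and segments count as lattice polygons. A tropical function on $\Omega$ is concave on every segment in $\Omega$, so
\begin{equation}\label{eq_support}
g(z')\le g(z)+m\cdot(z'-z)\qquad\text{if } m\in N_g(z)\text{ and }[z,z']\subset\Omega.
\end{equation}

\begin{definition}
The pair $(\Omega,P)$ is \emph{admissible} if there is a tropical function $g\ge0$ on $\Omega$ with $P\subset C(g)$.
\end{definition}

Taking the minimum with a large constant, we may assume that $g$ is bounded. If a non-constant monomial $\lambda$ is positive on $\Omega$, we can take $g=\sum_i\min(\lambda,\lambda(p_i))$. So all bounded open sets, and the interiors of all the domains allowed in \cite{KS}, are admissible with every $P$.

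\begin{definition}
For a lattice polygon $N$ put $\psi_N(x)=\min_{m\in N}m\cdot x$. The \emph{capacity} $\kappa(N)$ is the supremum of $-\Delta v(0)$ over superharmonic $v\colon\ZZ^2\to\ZZ$ such that $v-\psi_N$ is bounded below.

For admissible $(\Omega,P)$, let $f_{\Omega,P,k}$ be the least bounded tropical function $g\ge0$ on $\Omega$ with $\kappa(N_g(p_i))\ge k_i$ for all $i$.
\end{definition}

The capacity increases with $N$. It is zero for a point, since an integer superharmonic function that is bounded below attains its minimum and is therefore constant. The choice $v=\psi_N$ gives
\begin{equation}\label{eq_width}
\kappa(N)\ge-\Delta\psi_N(0)=\operatorname{width}(N)+\operatorname{height}(N).
\end{equation}
So for $k_i=1$ the condition just says $p_i\in C(g)$. Lemma~\ref{lem_least} shows that $f_{\Omega,P,k}$ exists, and that it is the series $f_{\Omega,P}$ of \cite{KS} when $\Omega$ is convex and all $k_i=1$. As in \cite{KS}, when all $k_i=1$ we call a rounding \emph{proper} if $\lfloor\wt f_{\Omega,P,k}\rfloor$ has negative Laplacian at every $q_i$.

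\subsection{Main theorem}
We say that \emph{the sandpile converges to $f$} if for every compact $K\subset\Omega$ there are numbers $\e_h\to0$ such that
\begin{itemize}
\item $|hH_h(x)-f(hx)|\le\e_h$ at all sites $x\in\wt K$;
\item every point of $hD_h\cap K$ is within $\e_h$ of $C(f)$, and every point of $C(f)\cap K$ is within $\e_h$ of $hD_h$.
\end{itemize}

\begin{theorem}\label{th_main}
Let $(\Omega,P)$ be admissible and let $k$ be arbitrary. As $h\to0$ along roundings of a fixed type $\chi$, the sandpile converges to a tropical function $f_\chi\ge f_{\Omega,P,k}$, which depends only on $\Omega,P,k$ and $\chi$. The equality $f_\chi=f_{\Omega,P,k}$ holds in each of the following cases:
\begin{enumerate}
\item[(a)] all $k_i=1$ and the roundings are proper;
\item[(b)] $P$ is generic;
\item[(c)] all $k_i\le2$ and $\chi=0$.
\end{enumerate}
If $(\Omega,P)$ is not admissible, then $h\sup H_h\to\infty$.
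\end{theorem}

Case (a) for convex $\Omega$ is Theorem~1 of \cite{KS}. In all cases, $f_\chi$ is the least bounded non-negative tropical function that has a template fitting $\chi$ (Definition~\ref{def_template}).

\begin{theorem}\label{th_rate}
If $(\Omega,P)$ is admissible and $\Omega$ is convex, then the convergence in Theorem~\ref{th_main} holds with $\e_h=Ch$, for all $k$ and $\chi$.

On the other hand, there are a bounded simply connected $\Omega$, a point $p\in\Omega\cap\ZZ^2$ and a rectangle $K\subset\Omega$ such that, with one grain added at $\wt p$ and $h^{-1}$ a large integer, the limit $f$ satisfies
$$c\sqrt h\le f(hx)-hH_h(x)\le C\sqrt h\qquad\text{at all sites }x\in\wt K.$$
\end{theorem}

The order $h$ is optimal, since a segment of $C(f_\chi)$ contains points at distance at least $h/2$ from $h\ZZ^2$.

\section{A non-technical overview}

The examples rest on the following rule.

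\begin{lemma}\label{lem_axis}
Let $g\ge0$ be tropical on $\Omega$. If $z_0\in C(g)$, then $g(z_0)\ge\dist(z_0,\partial\Omega)$. If $[z_0,z_1)\subset\Omega$ is horizontal or vertical, then $g(z)\ge\min(g(z_0),|z_1-z|)$ on this segment.
\end{lemma}
\begin{proof}
For the first claim, use \eqref{eq_support} with a non-zero lattice point of $N_g(z_0)$. For the second, $g$ is concave with integer slopes on the segment. Once it has decreased, it keeps decreasing at rate at least $1$.
\end{proof}

\subsection{Two rooms and a door}\label{sec_rooms}
Let $p=(-3,-3)$ and
$$\Omega=\big((-6,0)\times(-6,6)\big)\cup\big((0,6)\times(-6,2)\big)\cup\big(\{0\}\times(-6,0)\big).$$
The wall between the rooms ends at the origin. By Lemma~\ref{lem_axis}, the lower bound $f(p)\ge3$ spreads upward and then through the door. In Section~\ref{sec_rate} we find that $f(x,y)=3-y$ on a part of the right room. This monomial is negative at the top of the left room, so $f$ is not a global minimum of monomials. In the right room it stays above $1$, and what prevents us from lowering it is the tip of the wall. On the lattice the tip acts as if the wall were longer by about $\sqrt h$. This is the example in Theorem~\ref{th_rate}.

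\subsection{Two points on one edge}\label{sec_two}
Let $\Omega=(0,10)^2$, $p_1=(2,4)$, $p_2=(2,6)$ and $k=(1,1)$. By Lemma~\ref{lem_axis}, $f_{\Omega,P,k}=\min(x,2)$ near $[p_1,p_2]$. On the lattice this edge is a single column of sites with two grains, and it can absorb both added grains only if $q_1$ and $q_2$ lie in one column. So $f_\chi$ does depend on $\chi$; see Remark~\ref{rem_two}.

\subsection{Several grains at one point}
A unit horizontal segment has capacity $1$ (Proposition~\ref{prop_cap}), while a diagonal segment has capacity at least $2$ by \eqref{eq_width}. Thus the condition imposed by two grains is not $SL_2(\ZZ)$-invariant. The bound \eqref{eq_width} can be strict: for the unit square, $v=\psi_N+\delta_0$ gives $\kappa(N)\ge6$. In general $\kappa(N)$ is comparable to the squared diameter of $N$, so $k$ grains force a jump of the gradient of order at least $\sqrt k$.

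\subsection{Summary of the strategy}
Away from the boundary, $H_h$ is within a constant of a tropical function, and this gives subsequential limits. To show that they agree, we transplant one relaxed sandpile to all much finer meshes of the same type. Minimality and planarity force $H_h$ to be exactly periodic somewhere along each edge. We cut out the patterns around the sources, prolong their edges periodically, and paste them into a discretization of the limit. The type is what makes the pieces match around cycles.

The pasting moves the faces of the limit by a few lattice steps. In a non-convex domain this may push an edge past an obstacle. We show that the resulting defects stay within a bounded distance of the sinks, where recurrence of the planar random walk lets us remove them.

\section{Tropical and superharmonic functions}

\begin{lemma}\label{lem_trop}
(a) A continuous function that is locally touched from above by a monomial at every point is tropical.

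(b) Let $g_j$ be locally uniformly bounded tropical functions whose domains eventually contain each compact subset of an open set $O$. A subsequence converges locally uniformly on $O$ to a tropical function $g$. Along any such subsequence, $z_j\to z\in O$ implies $N_{g_j}(z_j)\subset N_g(z)$ for large $j$.

(c) If a tropical function $g$ differs from a monomial with gradient $m$ by at most $\eta$ on a disc of radius $r>2\eta$ about $z$, then $N_g(z)=\{m\}$.
\end{lemma}
\begin{proof}
(a) The function is concave on segments, since otherwise a strictly convex parabola would touch it from below at an interior point of one. On a small disc the supporting monomials have bounded gradients, and there is at most one for each gradient. So they are finite in number.

(b) By \eqref{eq_support}, on a small disc only finitely many gradients occur, and the constant terms are bounded. A diagonal argument gives the limit. A vertex of $N_{g_j}(z_j)$ that occurs infinitely often belongs to $N_g(z)$, by passing to the limit in \eqref{eq_support}.

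(c) If $m'\ne m$ were a vertex of $N_g(z)$, the difference would decrease at rate at least $1$ from $z$ in the direction $m-m'$.
\end{proof}

\begin{lemma}\label{lem_least}
For admissible $(\Omega,P)$ the function $f_{\Omega,P,k}$ exists. If $\Omega$ is convex and all $k_i=1$, it is the series $f_{\Omega,P}$ of \cite{KS}.
\end{lemma}
\begin{proof}
By \eqref{eq_width}, a multiple of a bounded function witnessing admissibility is a competitor. Since $\kappa$ is monotone, the minimum of two competitors is a competitor, and by Lemma~\ref{lem_trop}(b) so is the limit of a decreasing sequence. Choose such a sequence tending to the infimum at all rational points.

The series $f_{\Omega,P}$ is the least non-negative tropical function that has corners on $P$ and vanishes continuously on $\partial\Omega$. Its truncation at a high level is a competitor, so $f_{\Omega,P,k}\le f_{\Omega,P}$. Hence $f_{\Omega,P,k}$ also vanishes on $\partial\Omega$, and the two coincide.
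\end{proof}

We will often use the following comparison:
\begin{equation}\label{eq_touch}
U(x)=V(x),\quad U\le V\text{ at the neighbors of }x\quad\Longrightarrow\quad\Delta U(x)\le\Delta V(x).
\end{equation}
With \eqref{eq_support}, it shows that $\lfloor\wt g\rfloor$ is superharmonic on $\Omega_h$ for tropical $g$. It also justifies \emph{cutting}: if $u,u'$ are superharmonic and we replace $u$ by $u'$ on some connected components of $\{u>u'\}$, the result is superharmonic, and its Laplacian does not increase at the unchanged sites.

\begin{lemma}[cf.\ {\cite[Lemma~6.2]{KS}}]\label{lem_descent}
Let $u$ be integer-valued and superharmonic within distance $r\in\ZZ_{>0}$ of a site $x$. If $u$ takes a different value at some neighbor of $x$, then there is a path of $r$ steps from $x$ along which $u$ strictly decreases. In particular, this cannot happen if the oscillation of $u$ within distance $r$ of $x$ is less than $r$.
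\end{lemma}
\begin{proof}
A superharmonic site with a neighbor of different value has a lower neighbor. Move there and repeat.
\end{proof}

For $u\colon\ZZ^2\to\ZZ$ with $u(x)\ge-C(1+|x|)$, let $\bar u$ be its bilinear interpolation. The \emph{envelope} of $u$ is the continuous function
$$w(z)=\min_{y\in\RR^2}\Big(\bar u(y)+\frac{|y-z|^2}{100}\Big)\le\bar u(z).$$

\begin{lemma}\label{lem_env}
Suppose that the minimum is attained at $y$ and that $u$ is superharmonic within distance $10$ of $y$. Then $m=(z-y)/50$ is a lattice vector, and $w(z')\le w(z)+m\cdot(z'-z)$ for $z'$ near $z$.
\end{lemma}
\begin{proof}
Let $m$ be a lattice vector nearest to $(z-y)/50$, and put $v(x)=u(x)-m\cdot x$. Minimality of $y$ gives
$$\bar v(x)\ge\bar v(y)-\tfrac12|x-y|_1-\tfrac1{100}|x-y|^2\ge\bar v(y)-6\qquad\text{for }|x-y|_1\le10.$$
Choose a site $x_0$ with $|x_0-y|_\infty<1$ and $v(x_0)\le\bar v(y)$. Suppose that $v$ is not constant on the $3\times3$ block centered at $x_0$. Then $x_0$ or one of its neighbors has value $v(x_0)$ and has a neighbor with another value. Seven steps of descent lead to a site $x$ with $|x-y|_1\le10$ and $v(x)\le\bar v(y)-7$, a contradiction.

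So $\bar u$ is affine near $y$ with gradient $m$, and the first-order condition gives $m=(z-y)/50$. The inequality follows by using $y+z'-z$ in the definition of $w(z')$.
\end{proof}

Suppose now that $H_h\le M/h$ along a sequence $h\to0$, and let $w_h$ be the envelope of $H_h$. Then $0\le w_h\le M/h$, and a minimizer satisfies $|y-z|\le10\sqrt{w_h(z)}$. By Lemmas~\ref{lem_env} and~\ref{lem_trop}(a), $w_h$ is tropical on the open set
\begin{equation}\label{eq_G}
G_h=\Big\{z:\ \dist(z,\RR^2\setminus\wt\Omega)>10\sqrt{w_h(z)}+12\Big\}.
\end{equation}
This set contains all points at distance more than $Ch^{-1/2}$ from the complement of $\wt\Omega$. By \eqref{eq_support}, the gradients of $w_h$ on $\wt K$ are bounded uniformly in small $h$, for every compact $K\subset\Omega$.

\begin{proposition}\label{prop_local}
For every compact $K\subset\Omega$ there is $C$ such that, for small $h$ in this sequence:
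\begin{enumerate}
\item[(i)] $w_h\le H_h\le w_h+C$ at the sites of $\wt K$;
\item[(ii)] if $w_h$ is affine with gradient $m$ within distance $C$ of a site $x\in\wt K$, then $H_h=w_h+25|m|^2$ at $x$ and at its neighbors;
\item[(iii)] every source and every site of $D_h$ in $\wt K$ is within $C$ of $C(w_h)$, and every point of $C(w_h)\cap\wt K$ is within $C$ of $D_h$.
\end{enumerate}
\end{proposition}
\begin{proof}
(i) By Lemma~\ref{lem_env}, the minimizer for $z=x$ is at bounded distance from $x$. Next to it is a site $x_0$ with $H_h(x_0)\le w_h(x)$. On a disc of bounded radius containing $x$ and $x_0$ well inside, the function $v=H_h-w_h(x)+C_1$ is superharmonic and, for a suitable $C_1$, non-negative. So $v$ grows by a factor of at most $4$ in one step. Since $v(x_0)\le C_1$, we get $v(x)\le C$.

(ii) By Lemma~\ref{lem_env}, the minimizer for $z=x+50m$ is $x$. Thus $w_h(x)+50|m|^2=w_h(z)=H_h(x)+25|m|^2$. The same applies to the neighbors.

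(iii) At sources and at sites of $D_h$ we have $\Delta H_h<0$, so the first claim follows from (ii). Let $z\in C(w_h)\cap\wt K$, let $m\ne m'$ be vertices of $N_{w_h}(z)$, and let $x$ be a site nearest to $z$. Let $Y$ be simple random walk from $0$ and $T$ a fixed integer. By \eqref{eq_support} and (i) for a slightly larger compact set,
$$\EE H_h(x+Y_T)-H_h(x)\le C-\tfrac12\EE|(m-m')\cdot Y_T|\le C-c\sqrt T.$$
If $D_h$ has no site within distance $T$ of $x$, then $\Delta H_h=-\sigma$ there. The left side is then at least $-C\log T$, because $\PP(Y_j=y)\le C/(j+1)$. This is impossible for large $T$.
\end{proof}

\begin{corollary}\label{cor_compact}
If $hH_h$ is bounded along a sequence $h\to0$, then along a subsequence the sandpile converges to a bounded tropical function $g\ge0$ with $P\subset C(g)$, and $w_h=\wt g+o(1/h)$ on every $\wt K$.
\end{corollary}
\begin{proof}
Apply Lemma~\ref{lem_trop}(b) to $hw_h(\cdot/h)$. The curves of these functions converge to $C(g)$ by Lemma~\ref{lem_trop}(c), used in both directions. Now use Proposition~\ref{prop_local}.
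\end{proof}

\section{Templates and the upper bound}

Let $N$ be a lattice polygon other than a point. The curve $C(\psi_N)$ consists of at least two \emph{rays} from the origin. They divide the plane into \emph{sectors}, one for each vertex $m$ of $N$. Suppose that $v\colon\ZZ^2\to\ZZ$ is superharmonic and $v-\psi_N$ is bounded. By Lemma~\ref{lem_descent}, in the sector of $m$ and outside a neighborhood of the rays of bounded width, $v$ equals a monomial $L_m$ with gradient $m$.

\begin{definition}
Such a function $v$ is a \emph{model} for $N$ if, for each vertex $m$, we have $v\le L_m$ outside a finite set.
\end{definition}

For example, $\psi_N$ is a model.

A \emph{face} $F$ of a tropical function $g$ is the closure in $\Omega$ of a component of $\Omega\setminus C(g)$. On $F$ the function $g$ equals a monomial $\ell_F$ with gradient $m_F$. Near each of its points, $F$ coincides with the set $\{g=\ell_F\}$. The faces containing $p_i$ correspond to the vertices of $N_g(p_i)$. A \emph{link} is a segment $[p_i,p_j]$, $i\ne j$, that lies in two different faces and contains no third point of $P$.

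\begin{definition}\label{def_template}
A \emph{template} for $g$ on $P$ is a collection of models $v_i$ for $N_g(p_i)$ with $\Delta v_i(0)\le-k_i$. It \emph{fits} a tuple of sites $q$ if there are integers $a_i$ such that the functions $V_i=v_i(\cdot-q_i)+a_i$ satisfy two conditions.
\begin{enumerate}
\item[(F)] For each face $F$, all $V_i$ with $p_i\in F$ have the same monomial $L_F$ in the sector of $m_F$.
\item[(L)] For each link $[p_i,p_j]\subset F$ with primitive direction $e$, there is a function $S$ with $S(x+e)=S(x)+m_F\cdot e$ such that $V_i=S$ at all but finitely many sites of every half-strip in the direction $p_j-p_i$, and the same holds for $V_j$ in the opposite direction.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem_type}
Whether a template fits $q$ depends only on the type of $q$. If $P$ is generic, every template fits every $q$.
\end{lemma}
\begin{proof}
Join each $p_i$ to the faces containing it. Let $p_{i_1},F_1,p_{i_2},\dots,p_{i_r},F_r$ be a cycle in this bipartite graph. Put $\xi_{i_s}=m_{F_{s-1}}-m_{F_s}\ne0$, and $\xi_i=0$ for the other indices. The increments of $g$ around the cycle add up to zero, so $\xi\in\Lambda$. A link gives a cycle with $r=2$. Thus for generic $P$ there are no links and the graph is a forest, on which (F) can be solved one vertex at a time.

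Suppose that the template fits $q$, and that $q+d$ has the same type. Then $\sum\xi_i\cdot d_i=0$ for every cycle. Hence there are integers $b_i,b_F$ with $b_i-m_F\cdot d_i=b_F$ whenever $p_i\in F$. The functions $V_i(\cdot-d_i)+b_i$ satisfy (F) with the monomials $L_F+b_F$. For a link, its cycle gives $d_i-d_j\in\ZZ e$. Therefore $S(\cdot-d_i)+b_i=S(\cdot-d_j)+b_j$, and (L) holds as well.
\end{proof}

So we may speak of a template fitting a type. The next two propositions carry the proof of both theorems. They are proved in Sections~\ref{sec_extract} and~\ref{sec_glue}.

\begin{proposition}[Extraction]\label{prop_extract}
Let $hH_h$ be bounded along a sequence $h\to0$ of roundings of type $\chi$. Let $g$ be tropical on $\Omega$, let $P'\subset P$, and let $X$ be the union of $P'$ and of the links of $g$ with respect to $P'$. Suppose that there are numbers $\eta_h$ and $\rho_h$, with $\rho_h\to\infty$ and $h\rho_h\to0$, such that:
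\begin{enumerate}
\item $w_h=\wt g-\eta_h+o(\rho_h)$ on the $\rho_h$-neighborhood of $\wt X$;
\item for each face $F$, at most one monomial with gradient $m_F$ agrees with $w_h$ on a non-empty open subset of the $\rho_h$-neighborhood of $h^{-1}(P'\cap F)$.
\end{enumerate}
Then $g$ has a template on $P'$ that fits the restriction of $\chi$ to the relations of $P'$.
\end{proposition}

\begin{proposition}[Gluing]\label{prop_glue}
Let $g$ be a tropical function on an open set $\Omega\supset P$, with a template fitting $\chi$. For roundings of type $\chi$ and small $h$, there is an integer function $U$ on the sites of $\wt\Omega$ such that $|U-\wt g|\le C$, and $\Delta U\le-\sigma$ at all sites at distance more than $C$ from $\RR^2\setminus\wt\Omega$.
\end{proposition}

Near the boundary we use the following barrier. Let $E\subset\Omega_h$, and let $\tau\ge0$ be the first time at which simple random walk $Y$ is outside $E$. Assuming that $\EE_x\tau<\infty$, put
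\begin{equation}\label{eq_barrier}
\beta(x)=\frac Mh\,\PP_x(Y_\tau\in\Omega_h)+\EE_x\tau.
\end{equation}
Then $\beta\ge0$, $\beta=M/h$ on $\Omega_h\setminus E$, and $\Delta\beta=-4$ on $E$. Since $\Delta\lfloor\beta\rfloor<\Delta\beta+4$, the function $\lfloor\beta\rfloor$ is superharmonic on $E$.

\begin{corollary}\label{cor_upper}
Let $g\ge0$ be a bounded tropical function with a template fitting $\chi$. Along roundings of type $\chi$ we have $H_h\le\wt g+o(1/h)$, uniformly on $\Omega_h$.
\end{corollary}
\begin{proof}
Fix $\eta>0$. Take $U$ and $C$ from Proposition~\ref{prop_glue} and put $U_1=U+\lceil\eta/h\rceil$. Then $\eta/(2h)\le U_1\le M/h$ for some $M$ and all small $h$. Let $E$ consist of the sites of $\Omega_h$ within distance $R>C$ of the complement of $\wt\Omega$. Each of them is within $R+1$ of a sink, so $\EE_x\tau$ is bounded in terms of $R$ alone.

Let $x$ be within $C$ of the complement. Then $\PP_x(Y_\tau\in\Omega_h)$ is at most the probability that the walk travels distance $R-C$ before hitting a given site within $C+1$ of its start. By recurrence, this tends to zero as $R\to\infty$. So we can fix $R$ such that $\beta\le\eta/(2h)$ at all such $x$, for small $h$.

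The minimum of $U_1$ and $\lfloor\beta\rfloor$ is attained by $\lfloor\beta\rfloor$ at these sites. It is attained by $U_1$ on $\Omega_h\setminus E$, which contains the sources. At the other sites of $\Omega_h$ both functions are superharmonic. By \eqref{eq_touch} the minimum is a supersolution, so $H_h\le U_1$.
\end{proof}

\section{Proof of the main theorem}

\begin{proof}[Proof of Theorem~\ref{th_main}]
The claim about non-admissible pairs follows from Corollary~\ref{cor_compact}. Assume that $(\Omega,P)$ is admissible, and let $g_0\ge0$ be bounded and tropical with $P\subset C(g_0)$. For the single point $p_i$ with one grain, the model $\psi_{N_{g_0}(p_i)}$ is a template for $g_0$, and it fits every site. By Corollary~\ref{cor_upper}, the toppling function $H^{(i)}$ of $3+\delta_{q_i}$ is $O(1/h)$. Since $\sum k_iH^{(i)}$ is a supersolution, $hH_h$ is bounded.

Let $g$ be a subsequential limit, as in Corollary~\ref{cor_compact}, along roundings of type $\chi$. We apply Proposition~\ref{prop_extract} with $P'=P$ and $\eta_h=0$. Condition (1) holds if $h\rho_h\to0$ slowly enough. For (2), take small discs about the points of $P\cap F$, and a compact connected subset of $F\setminus C(g)$ meeting each of them. By Lemma~\ref{lem_trop}(c), near the dilation of this subset $w_h$ is a single monomial with gradient $m_F$. On each dilated disc $w_h$ is concave, so no other monomial with this gradient supports it there.

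Thus $g$ has a template fitting $\chi$. By Corollary~\ref{cor_upper}, $g$ lies below every bounded non-negative tropical function with such a template. So $g$ is the least such function, which we call $f_\chi$. It does not depend on the subsequence, and convergence follows. The models of its template show that $\kappa(N_{f_\chi}(p_i))\ge k_i$, so $f_\chi\ge f_{\Omega,P,k}$.

It remains to prove the reverse inequality in the three cases. Write $f=f_{\Omega,P,k}$ and $N_i=N_f(p_i)$.

(a) For proper roundings, $\lfloor\wt f\rfloor$ is a supersolution.

(b) By Lemma~\ref{lem_model} below, $f$ has a template. It fits by Lemma~\ref{lem_type}.

(c) No $N_i$ is a point. If $k_i=2$, then by Proposition~\ref{prop_cap}(a) below, $N_i$ is not a horizontal or vertical unit segment either. By \eqref{eq_width}, the functions $\psi_{N_i}$ form a template for $f$. It fits the tuple $(0,\dots,0)$, with all $a_i=0$, and this tuple has type $0$.
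\end{proof}

\section{Superharmonic functions along an edge}\label{sec_extract}

Fix $A>0$, lattice vectors $m\ne m'$, and a primitive vector $e$ perpendicular to $m-m'$. Let $w$ be a minimum of monomials with gradients in $[m,m']$, both endpoints occurring. Then $C(w)$ consists of boundedly many lines parallel to $e$.

Let $R$ be a rectangle with two \emph{sides} parallel to $e$ and two \emph{ends} perpendicular to $e$. Assume that all lines of $C(w)$ cross $R$ at distance at least $C_0$ from its sides. Let $u$ be integer-valued and superharmonic, with $|u-w|\le A$, on the $C_0$-neighborhood of $R$. Here $C_0$ is sufficiently large, and all constants in the next lemma depend only on $A,m,m'$. By Lemma~\ref{lem_descent}, at sites of $R$ farther than a constant from $C(w)$, the function $u$ is locally affine with the gradient of $w$. In particular, along the two sides it equals monomials $L,L'$ with gradients $m,m'$.

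\begin{lemma}\label{lem_strip}
(a) Connected subsets of $\{u>L\}\cap R$ and of $\{u>L'\}\cap R$ have bounded diameter.

(b) Suppose that $u$ cannot be lowered on a subset of $R$ while remaining superharmonic. Given $l$, if $R$ is long enough, it contains a rectangle of the same width and of length $l$ on which
$$u\le\min(L,L'),\qquad u(x+e)=u(x)+m\cdot e.$$
\end{lemma}
\begin{proof}
Draw $e$ horizontally, with the side of $L$ on top.

(a) Below the top line of $C(w)$, the function $w-L$ decreases downward at a rate between $1$ and $|m-m'|$. So there is a strip $\Sigma$ of bounded width about this line such that $u=L$ above $\Sigma$, $u<L$ below $\Sigma$, and $u-L\ge-C$ in $\Sigma$. Start anywhere just above $\Sigma$, and walk down until the first site having a neighbor where $u\ne L$. Continue by Lemma~\ref{lem_descent}, applied to $u-L$. After a bounded number of steps the path is below $\Sigma$.

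Thus near each of its points $\Sigma$ is crossed by a lattice path of bounded length on which $u\le L$. A lattice path in $\{u>L\}\subset\Sigma$ cannot cross such a path. The argument for $L'$ is the same.

(b) By (a), a component of $\{u>L\}$ or $\{u>L'\}$ far from the ends is finite and could be cut. So $u\le\min(L,L')$ on the middle half of $R$.

Put $d(x)=u(x+e)-u(x)-m\cdot e$, and call the lattice lines parallel to $e$ \emph{rows}. We use three facts.
\begin{itemize}
\item The function $d$ vanishes outside a bounded number of rows, namely those near $C(w)$.
\item Its sum over consecutive sites of a row has absolute value at most $2A$.
\item In any subrectangle of full width, every component of $\{d<0\}$ or $\{d>0\}$ comes within $|e|+2$ of an end.
\end{itemize}
To see the last fact, let $Z$ be a component that does not. If $d<0$ on $Z$, we could cut $u$ on $Z$ by $u(\cdot+e)-m\cdot e$. If $d>0$, we could cut $u$ on $Z+e$ by $u(\cdot-e)+m\cdot e$. By the first and third facts, the number of these components in any such subrectangle is at most a constant $s$.

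Take a subrectangle of full width, and the highest row on which $d$ does not vanish identically in it. Consider sites of this row, listed from left to right, at which $d$ has alternating signs. Label each by its component. If there are more than $s^2+1$ sites, then an ordered pair of consecutive labels repeats. This gives four sites labeled $Z,Z',Z,Z'$ in this order, with $Z\ne Z'$. But $Z$ and $Z'$ lie in the closed half-plane below the row, where paths joining interlaced boundary points must meet. This is a contradiction.

So $d$ changes sign boundedly often along the row. By the second fact, it is non-zero at boundedly many sites of the row. Hence it vanishes on this row in a subrectangle whose length is a fixed fraction of the previous one. Start from the middle half of $R$ and repeat this step. After a bounded number of steps no rows are left.
\end{proof}

\begin{lemma}\label{lem_model}
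If $\kappa(N)\ge k\ge1$ for an integer $k$, then $N$ has a model $v$ with $\Delta v(0)\le-k$.
\end{lemma}
\begin{proof}
Take $v$ from the definition of capacity and replace it by $\min(v,\psi_N+v(0))$. Now $v-\psi_N$ is bounded. For a vertex $m$, the set $\{v>L_m\}$ lies within a bounded distance of the two rays bounding the sector of $m$. By Lemma~\ref{lem_strip}(a), applied to rectangles along these rays, its components are finite. Cut $v$ by $L_m$ on all components not containing the origin. Do this for each vertex in turn. The cuts keep $v-\psi_N$ bounded, do not change the monomials $L_m$, and do not increase $\Delta v(0)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop_extract}]
Write $\rho=\rho_h$ and $N_i=N_g(p_i)$ for $p_i\in P'$. By (1), Lemma~\ref{lem_trop}(c) and Proposition~\ref{prop_local}(iii), no $N_i$ is a point. Draw the rays of $\psi_{N_i}$ from $\wt p_i$. Fix $\theta>0$ so small that their $3\theta\rho$-neighborhoods are disjoint outside the disc of radius $\rho/4$ about $\wt p_i$.

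Consider the sites of $\wt F$ within $3\rho/4$ of $\wt X$ and at distance at least $\theta\rho$ from $C(\wt g)$. By (1) and Lemma~\ref{lem_trop}(c), for small $h$ the function $w_h$ has gradient $m_F$ within $\theta\rho/2$ of them. By (2) and Proposition~\ref{prop_local}(ii), $H_h$ equals one monomial $L_F$ at all these sites.

On each ray take the rectangle of half-width $2\theta\rho$ between the distances $\rho/3$ and $2\rho/3$ from $\wt p_i$. For a link keep only one of its two rectangles, and use it for both endpoints. Let $F,F'$ be the faces along the ray. The functions $\rho^{-1}(w_h(\wt p_i+\rho\,\cdot)-w_h(\wt p_i))$ converge to $\psi_{N_i}$ on the unit disc. By Lemma~\ref{lem_trop}(b), the gradients of $w_h$ near the rectangle therefore lie in $[m_F,m_{F'}]$.

By Proposition~\ref{prop_local}(i), Lemma~\ref{lem_strip} applies to $u=H_h$. The hypothesis of part (b) holds, because a lowered function would stay non-negative by the minimum principle and would be a smaller supersolution. So we can fix one small $h$ for which each rectangle contains a \emph{window} of length $10|e|$ as in Lemma~\ref{lem_strip}(b). Extend $H_h$ from the window by the rule $S(x+e)=S(x)+m_F\cdot e$, and sideways by $L_F$ and $L_{F'}$. This gives a superharmonic function $S\le\min(L_F,L_{F'})$ on $\ZZ^2$.

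Define $V_i$ as follows. Within distance $2\theta\rho$ of a ray from $\wt p_i$, it equals $H_h$ up to the window and $S$ from the window on. In the rest of the sector of $m_F$ it equals $L_F$. These formulas agree on overlaps more than two steps wide, so $V_i$ is superharmonic, and $\Delta V_i(q_i)\le-k_i$. The inequalities for $S$ show that $V_i(q_i+\cdot)$ is a model for $N_i$. Conditions (F) and (L) hold by construction for the rounding at this $h$. Lemma~\ref{lem_type} finishes the proof.
\end{proof}

\section{Proof of the gluing proposition}\label{sec_glue}

Lowering the monomial of a face enlarges the face. The next lemma shows that, at a suitable distance from the boundary, the enlarged face cannot turn around an obstacle. The constant does not depend on the slopes, which may be unbounded near the boundary.

\begin{lemma}\label{lem_visible}
Let $F$ be a face of a tropical function $g$ on $\Omega$, and let $t>0$. Let $\gamma\colon[0,1]\to\{g>\ell_F-t\}$ be a path that starts in $F$ and stays at distance more than $10t$ from $\RR^2\setminus\Omega$. Then $\gamma(1)$ is joined to a point of $F$ by a segment in $\Omega$. Consequently $g\le\ell_F$ at $\gamma(1)$, with equality only if $\gamma(1)\in F$.
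\end{lemma}
\begin{proof}
Subtracting $\ell_F$, assume that $\ell_F=0$. If $\dist(\gamma(1),F)\le5t$, the segment exists. Otherwise let $s_0$ be the last time at which the distance to $F$ is $5t$. Put $x=\gamma(s_0)$, and let $y$ be a point of $F$ nearest to $x$. Take $y$ as the origin.

The zero vector is a vertex of $N_g(y)$. Let $\nu,\nu'$ be the unit vectors pointing to the adjacent vertices; they coincide if $N_g(y)$ is a segment. Near $y$, the face $F$ is the cone $\{\nu\cdot z\ge0,\ \nu'\cdot z\ge0\}$, so $x$ is a non-negative combination of $-\nu$ and $-\nu'$. Call $z$ \emph{visible} if $[y,z]\subset\Omega$. Non-zero lattice vectors have length at least $1$. So by \eqref{eq_support}, every visible $z$ with $g(z)>-t$ satisfies
\begin{equation}\label{eq_wedge}
\nu\cdot z>-t,\qquad\nu'\cdot z>-t.
\end{equation}
This applies to $x$, and $|x|=5t$. Hence the angle between $\nu$ and $\nu'$ is obtuse. Rotate the coordinates so that $\nu,\nu'=(-\sin\theta,\pm\cos\theta)$ with $0<\theta<\pi/4$. Then $x_1>0$, and \eqref{eq_wedge} implies $|z_2|<2t$ whenever $z_1\ge0$.

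Suppose that $\gamma([s_0,s])$ is visible. It stays at distance at least $5t$ from $y$, so it cannot meet the line $z_1=0$. It therefore lies in the half-strip $\{z_1>0,\ |z_2|<2t\}$. Every point of $[y,\gamma(s)]$ is within $4t$ of a point of $[y,x]\cup\gamma([s_0,s])$ with the same first coordinate. The latter points are at distance more than $5t$ from the complement of $\Omega$. So $[y,\gamma(s)]$ is at distance more than $t$ from the complement. The set of such $s$ is thus open and closed in $[s_0,1]$, and $\gamma(1)$ is visible.

The inequality follows from \eqref{eq_support}. In the case of equality, concavity gives $g=\ell_F$ on the whole segment. Its intersection with $F$ is then open and closed in it, so $\gamma(1)\in F$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop_glue}]
We consider only the finitely many faces that meet $P$. Put $\psi_i=\min_{F\ni p_i}\ell_F$, so that $g=\psi_i$ near $p_i$. Take $V_i$ and $L_F$ from Definition~\ref{def_template}. By (F), $a_i-a_j=\wt g(q_i)-\wt g(q_j)+O(1)$ when $p_i,p_j$ share a face. We may add a common integer to the $a_i$ in each component of the graph of points and faces. Thus we can arrange that
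$$|L_F-\wt\ell_F|\le C_1,\qquad|V_i-\wt\psi_i|\le C_1,$$
with an integer $C_1$ independent of $h$. Put $U_0=\lfloor\wt g\rfloor+C_1+1$ and $t=2C_1+1$. Let $O$ be the set of points at distance more than $10t$ from the complement of $\wt\Omega$.

\emph{Neighborhoods of faces.} Let $W_F$ be the set of points joined to $\wt F$ by a path in $O\cap\{\wt g>\wt\ell_F-t\}$. By Lemma~\ref{lem_visible},
\begin{equation}\label{eq_WF}
\wt\ell_F-t<\wt g\le\wt\ell_F\quad\text{on }W_F,\qquad\text{with equality only on }\wt F.
\end{equation}

\emph{Neighborhoods of edges.} Choose a constant $r$ such that $V_i$ equals one of the $L_F$, $F\ni p_i$, at each site farther than $r$ from the rays of $\wt\psi_i$. Follow a ray of $\psi_i$ from $p_i$ as long as it lies in both adjacent faces, stopping at the next point of $P$. There are three cases.
\begin{enumerate}
\item[(A)] We obtain a link $[p_i,p_j]$. Keep its first two thirds.
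\item[(B)] The segment ends in $\Omega\setminus P$. Prolong it slightly within $\Omega\setminus P$. Then $g<\psi_i$ at its new end.
\item[(C)] The segment runs to $\partial\Omega$ or to infinity.
\end{enumerate}
Dilate these segments. In case (C), stop at the first point, if any, at distance $10t+r+2$ from the complement of $\wt\Omega$. For small $h$, the closed $(r+1)$-neighborhood of each resulting segment is a convex subset of $O$ containing $\wt p_i$. Let $T_i$ be the union of the closed $r$-neighborhoods of the segments starting at $\wt p_i$. By \eqref{eq_support}, $\wt g\le\wt\psi_i$ on $T_i$.

Now put
$$U'(x)=\min\Big(U_0(x),\ \min_{F:\,x\in W_F}L_F(x),\ \min_{i:\,x\in T_i}V_i(x)\Big).$$
Every term is at least $\wt g-C_1$ where it is used, so $|U'-\wt g|\le C_1+1$. We claim that
\begin{equation}\label{eq_claim}
U'(y)\le L_F(y)\quad\text{if the site $y$ is joined to $W_F$ by a segment in $O$.}
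\end{equation}
Indeed, if $\wt g(y)>\wt\ell_F(y)-t$, then $y\in W_F$ by concavity on the segment. Otherwise $U_0(y)\le L_F(y)$.

\emph{Superharmonicity.} Let $x$ be a site at distance more than $10t+2r+4$ from the complement. By \eqref{eq_touch}, it suffices to show that a term attaining the minimum at $x$ is at least $U'$ at each neighbor $y$. This is clear for $U_0$, and it follows from \eqref{eq_claim} for $L_F$.

Suppose that the term is $V_i$ and $y\notin T_i$. If $y$ is farther than $r$ from all the rays, then $V_i(y)=L_F(y)$ for some $F\ni p_i$, and \eqref{eq_claim} applies to the segment $[\wt p_i,y]$. Otherwise, since different rays diverge, $y$ lies just beyond the end of one of the segments, within $r$ of its ray and within $r+1$ of its endpoint. In case (A), $y\in T_j$ and $V_j(y)=V_i(y)$ by (L). In case (B), $\wt\psi_i(y)-\wt g(y)\ge c/h$, so $U_0(y)\le V_i(y)$. Case (C) is excluded by the distance from $x$ to the complement. Thus $\Delta U'(x)\le0$.

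\emph{The sources.} Take a small closed disc $B\subset\Omega$ about $p_i$ on which $g=\psi_i$. Choose it so that the segments from $p_i$ leave it and the segments from the other points avoid it. Require also that $g-\ell_F$ has no zero on $B$ for each $F$ with $\ell_F(p_i)\ne g(p_i)$.

Suppose that $W_F$ meets $\wt B$ and $h$ is small. Then \eqref{eq_WF} forces $\ell_F(p_i)=g(p_i)$. By concavity $\wt p_i\in W_F$, and \eqref{eq_WF} gives $p_i\in F$. So the only terms used on $\wt B$ are $U_0$, $V_i$ and the $L_F$ with $F\ni p_i$. Since $v_i$ is a model, all of them are at least $V_i$ outside a disc of bounded radius about $q_i$. Conversely, $U'\le V_i$ on $\wt B$: on $T_i$ by definition, and off $T_i$ by \eqref{eq_claim}.

Hence $U'=V_i$ on $\wt B$ outside a disc of bounded radius. Replace $U'$ by $V_i$ on that disc, for each $i$. The resulting function $U$ is still superharmonic at the sites considered above, and $\Delta U(q_i)\le-k_i$.
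\end{proof}

\section{The rate of convergence}\label{sec_rate}

\subsection{Convex domains}
Let $\Omega$ be convex, let the roundings have type $\chi$, and write $f=f_\chi$. Let $K\subset\Omega$ be compact and convex, with $P$ in its interior. We first show that the boundary layer in \eqref{eq_G} has only a bounded effect on the monomials of $w_h$ over $\wt K$.

\begin{lemma}\label{lem_boundary}
If a monomial $\ell$ locally touches $w_h$ from above at a point $z_0\in\wt K$, then $\ell\ge-C$ on $\wt\Omega$.
\end{lemma}
\begin{proof}
Let $z_1\in\wt\Omega$ satisfy $\ell(z_1)<0$, and put $z(s)=z_1+s(z_0-z_1)$ for $0\le s\le1$. By convexity, $z(s)$ is at distance at least $cs/h$ from the complement of $\wt\Omega$. Also $\ell(z(s))\le Ms/h$. So there is $C_1$ such that, for $s\ge C_1h$, the inequality $w_h(z(s))\le\ell(z(s))$ implies $z(s)\in G_h$.

Conversely, this inequality holds as long as $(z(s),z_0]\subset G_h$, by \eqref{eq_support} and continuity. Since $G_h$ is open, it persists from $s=1$ down to $s=C_1h$. There it gives $0\le(1-C_1h)\ell(z_1)+C_1M$.
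\end{proof}

\begin{proof}[Proof of Theorem~\ref{th_rate} for convex domains]
It suffices to prove $|H_h-\wt f|\le C$ on $\wt K$ for every such $K$. The statement about $D_h$ then follows from Proposition~\ref{prop_local} and Lemma~\ref{lem_trop}(c). Note that on a convex domain a face is determined by its monomial. So the notion of a fitting template depends only on the function near the convex hull of the points.

\emph{Upper bound.} Let $f'$ be the minimum, on all of $\RR^2$, of the finitely many monomials supporting $f$ at points of $K$. Then $f'=f$ on $K$ and $f'\ge0$ on $\Omega$. Apply Proposition~\ref{prop_glue} to $f'$ on $\RR^2$, where there is no boundary. After adding a constant, $U$ is a supersolution. So $H_h\le\wt f+C$ on $\wt K$.

\emph{Lower bound.} Suppose that it fails along a sequence. Pass to a subsequence on which the set $A$ of gradients of $w_h$ inside $\wt K$ is constant. By Lemma~\ref{lem_trop}(b), each $m\in A$ is the gradient of a monomial $\ell_m$ supporting $f$ at a point of $K$. Write
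$$w_h=\min_{m\in A}\big(\wt\ell_m-\eta_{m,h}\big)\quad\text{on }\wt K,\qquad\eta_h=\max_{m\in A}\eta_{m,h}.$$
Since $H_h\ge w_h\ge\wt f-\eta_h$, we may assume that $\eta_h\to\infty$. We may also assume that $\eta_h-\eta_{m,h}$ is bounded for $m$ in a non-empty set $J\subset A$ and tends to infinity for the other $m$. Put
$$g=\min_{m\in J}\ell_m,\qquad P'=\{p_i:\ g(p_i)=f(p_i)\}.$$
Then $g\ge f$ on $\Omega$, with equality somewhere in $K$. For $m\in J$, Lemma~\ref{lem_boundary} gives $\ell_m\ge h(\eta_{m,h}-C)$ on $\Omega$. Using this for one small $h$, we get $\inf_\Omega g>0$.

We apply Proposition~\ref{prop_extract} to $g$ and $P'$. On a link, $g$ is affine, and the concave function $f\le g$ agrees with it at both ends. Hence $g=f\le\ell_m$ on $X$ for all $m\in A$. On the $\rho_h$-neighborhood of $\wt X$ we thus have $\wt\ell_m\ge\wt g-C\rho_h$. If $\rho_h\to\infty$ slowly enough, it follows that $w_h=\wt g-\eta_h+O(1)$ there. This is condition (1). Condition (2) holds because $w_h$ is concave on $\wt K$.

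So $g$ has a fitting template on $P'$. Proposition~\ref{prop_glue} on $\RR^2$ gives superharmonic functions $U$ with $|U-\wt g|\le C$ and $\Delta U(q_i)\le-k_i$ for $p_i\in P'$. (If $P'$ is empty, take $U=\lfloor\wt g\rfloor$.) Choose $\e>0$ smaller than $\inf_\Omega g$ and smaller than $g(p_i)-f(p_i)$ for all $p_i\notin P'$. Consider
$$\min\big(H_h,\ U-\lceil\e/h\rceil\big).$$
For small $h$ this function is non-negative on $\wt\Omega$. By Theorem~\ref{th_main}, the second term attains the minimum at $q_i$ if $p_i\in P'$, and the first term does otherwise. So it is a supersolution. It is strictly below $H_h$ near a point of $\wt K$ where $\wt g=\wt f$. This contradicts the least action principle.
\end{proof}

\subsection{The two rooms}
\begin{proof}[Proof of the second part of Theorem~\ref{th_rate}]
Take $\Omega$ and $p$ from \S\ref{sec_rooms}, and $K=[1,2]\times[\frac14,\frac34]$. We show that
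\begin{equation}\label{eq_rooms}
3-y-C\sqrt h\le hH_h(x/h,y/h)\le3-y-c\sqrt h\qquad\text{for }(x,y)\in K\cap h\ZZ^2.
\end{equation}
This identifies the limit on $K$ as $3-y$ and proves the claim.

The function $g=hw_h(\cdot/h)$ is non-negative, and it is tropical at distance more than $\delta=C\sqrt h$ from the complement of $\Omega$. By Proposition~\ref{prop_local}, it has a corner within $O(h)$ of $p$. By Lemma~\ref{lem_axis}, its value there is at least $3-2\delta$. Applying that lemma upward and then to the right gives $g(x,-2\delta)\ge3-2\delta$ for $1\le x\le2$.

Suppose that $g(x,y)<3-y-4\delta$ at a point of $K$. The average vertical slope from $(x,-2\delta)$ to $(x,y)$ is then less than $-1$, so the slope beyond $(x,y)$ is at most $-2$. Non-negativity gives $g(x,y)\ge2(2-\delta-y)>3-y$, a contradiction. This proves the lower bound in \eqref{eq_rooms}.

For the upper bound, let $0<\e<1$ and put
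$$g_\e(x,y)=\begin{cases}\min(3,\,x+6,\,y+6),&x\le0,\\ \min(3,\,y+6,\,3-\e-y),&x>0.\end{cases}$$
This function is non-negative on $\Omega$ and tropical off the segment $\{0\}\times[-\e,0)$. Put $r=\e/h$. For $r\ge2$ we have $\Delta\lfloor\wt g_\e\rfloor\le-\sigma$ at all sites of $\Omega_h$ farther than $2r$ from the origin.

The sites of the wall are sinks. By the discrete Beurling estimate \cite[\S6.8]{LL}, a walk started within $2r$ of the origin reaches distance $\lambda r$ before hitting the upper vertical half-axis with probability $O(\lambda^{-1/2})$. Fix $\lambda$ so that this probability is at most $1/4$, and take $\e=\sqrt h/(2\lambda)$. Use \eqref{eq_barrier} with $M=4$ and with $E$ the part of $\Omega_h$ within $\lambda r$ of the origin. Then $\EE\tau\le(\lambda r+1)^2\le1/h$. So $\beta\le2/h\le\lfloor\wt g_\e\rfloor$ within $2r$ of the origin.

As in Corollary~\ref{cor_upper}, $\min(\lfloor\wt g_\e\rfloor,\lfloor\beta\rfloor)$ is a supersolution. Hence $H_h\le\wt g_\e$, which is the upper bound in \eqref{eq_rooms}.
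\end{proof}

\section{The capacity of a lattice polygon}

\begin{proposition}\label{prop_cap}
(a) A horizontal or vertical unit segment $N$ has capacity $1$. Its only models with $\Delta v(0)<0$ are $\psi_N+\mathrm{const}$.

(b) There are absolute constants $c,C>0$ such that $cd^2\le\kappa(N)\le Cd^2$ for every lattice polygon $N$ of diameter $d$.
\end{proposition}
\begin{proof}
Translating $N$ by a lattice vector amounts to adding a monomial to $v$, so it does not change the capacity.

(a) Let $v$ be superharmonic with $v\ge\min(0,x_1)-C$. Put $\mu(j)=\min_{x_2}v(j,x_2)$. At a site attaining this minimum, superharmonicity gives $\mu''(j)\le0$, where $\mu''$ is the second difference. If $\mu''(j)=0$, then all four neighbors attain the minima of their columns. In that case $v$ is constant on column $j$ and on both adjacent columns.

The slopes of the concave function $\mu$ lie in $\{0,1\}$, so $\mu''$ vanishes except for at most one value $-1$. Hence $v(x)=\mu(x_1)$, and the claim follows.

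(b) Assume that $0\in N$ and $d\ge1$. Let $v$ be as in the definition of capacity, with $k=-\Delta v(0)$. Its envelope $w$ is tropical on $\RR^2$, and $w-\psi_N$ is bounded below. So the gradients of $w$ lie in $N$, and $v(x)\ge w(0)-d|x|$. By Lemma~\ref{lem_env}, there is a site $x_0$ with $|x_0|\le52d$ and $v(x_0)\le w(0)$.

Let $G$ be the Green function of the disc of radius $110d$, normalized by $\Delta G=-\delta_0$. The minimum principle gives $v\ge w(0)-111d^2+kG$ in the disc. Since $G(x_0)\ge c$ (see \cite[Chapter~6]{LL}), we get $k\le Cd^2$.

For the lower bound, by \eqref{eq_width} we may assume that $d$ is large. Let $[0,m]\subset N$ with $|m|=d$. Put $\zeta=m\cdot x/d$, $r=d/20$ and $\psi=\min(0,m\cdot x)$. Now let $G$ be the Green function of the strip $|\zeta|<r$ with pole at $0$, extended by zero. It is bounded, and it is at most an absolute constant where $|\zeta|\ge r/3$. Put $k=\lfloor cd^2\rfloor$ and
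$$Q=\tfrac12m\cdot x-3\zeta^2-0.015\,d^2+kG.$$
In the strip $\Delta\lfloor Q\rfloor<\Delta Q+4\le-k\delta_0$. The function $\frac d2|\zeta|-3\zeta^2$ equals $0.010625\,d^2$ at $|\zeta|=r/2$ and $0.0175\,d^2$ at $|\zeta|=r$. So, for small $c$ and large $d$, we have $Q<\psi$ within distance $2$ of the lines $|\zeta|=r/2$, and $Q>\psi$ within distance $2$ of the lines $|\zeta|=r$.

Let $v$ equal $\lfloor Q\rfloor$ for $|\zeta|\le r/2$, equal $\min(\lfloor Q\rfloor,\psi)$ for $r/2<|\zeta|<r$, and equal $\psi$ elsewhere. Then $v$ is superharmonic, $v-\psi_N$ is bounded below, and $\Delta v(0)\le-k$.
\end{proof}

\begin{remark}\label{rem_two}
In the example of \S\ref{sec_two}, Theorem~\ref{th_main}(c) gives $f_0=f_{\Omega,P,k}$. For this function $[p_1,p_2]$ is a link, and both Newton polygons are horizontal unit segments. By Proposition~\ref{prop_cap}(a), a template for it fits $q$ only if $q_1,q_2$ lie in one column. For roundings in different columns, therefore, $f_\chi\ne f_0$. So fixing the type in Theorem~\ref{th_main} cannot be avoided.
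\end{remark}

\section{Discussion}

\subsection{Special configurations}
Outside the cases (a)--(c) of Theorem~\ref{th_main}, we describe $f_\chi$ through templates and not through capacities alone. We do not know whether, for every $P$ and $k$, some type has $f_\chi=f_{\Omega,P,k}$. We also have no exact formula for $\kappa$ on general polygons.

\subsection{Rates without convexity}
For a general non-convex domain, Theorem~\ref{th_main} comes with no rate. The two rooms show that nothing better than $\sqrt h$ can hold in general. It is natural to ask whether this order holds on every polygon.

\subsection{Where the plane is used}
Planarity enters in three places: the crossing arguments of Lemma~\ref{lem_strip}, the thin wedge of Lemma~\ref{lem_visible}, and recurrence in Corollary~\ref{cor_upper}. A version of Theorem~\ref{th_main} in higher dimensions, with arbitrary domains, grains and roundings, would need a replacement for each of them.

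\end{document}
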